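\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\me}[3]{\langle #1|#2|#3\rangle}
\newcommand{\sA}{\mathsf A}
\newcommand{\sR}{\mathsf R}
\newcommand{\sK}{\mathsf K}
\newcommand{\bA}{\mathbf A}
\newcommand{\bW}{\mathbf W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\lambda}
\newcommand{\emp}{\varnothing}

\begin{document}

\title{Stable Grothendieck polynomials for Iwahori--Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the increasing tableau rule for the expansion of stable
Grothendieck polynomials to the Iwahori--Hecke algebra with an
arbitrary parameter $q$. The coefficients become generating functions
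for increasing tableaux with barred entries, where $q$ counts the
bars. The rule of Buch, Kresch, Shimozono, Tamvakis, and Yong is the
case $q=0$. Our rule lifts to an identity of operators, which yields a
commuting family of noncommutative Schur functions and a
Littlewood--Richardson rule. The proof replaces Hecke insertion by a
linear operator that inserts a letter and commutes with the transfer
matrices. The same method gives cancellation-free rules for the double
(equivariant) coefficients, for every $q$ and in all four classical
types.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Stable Grothendieck polynomials}

Fomin and Kirillov \cite{FK} used the $0$-Hecke algebra to attach a
symmetric power series $G_\pi$ to every permutation $\pi$. Buch
\cite{Bu} showed that $G_\pi$ is a finite sum
$\sum_\la c_{\pi,\la}G_\la$ of series indexed by partitions, and
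Lascoux \cite{La} determined the signs of the coefficients. The main
theorem of Buch, Kresch, Shimozono, Tamvakis, and Yong \cite{BKSTY}
identifies $(-1)^{|\la|-\ell(\pi)}c_{\pi,\la}$ with the number of
increasing tableaux of shape $\la$ whose column word is a Hecke word
for $\pi^{-1}$. We show that this is the constant term of a rule for
the generic Iwahori--Hecke algebra.

Let $\cH$ be the $\Z[q]$-algebra with generators $u_i$, $i\in\Z$, such
that $u_iu_j=u_ju_i$ for $|i-j|\ge2$ and
\begin{equation}\label{E:rel}
u_i^2=-(1+q)u_i,\qquad
u_iu_{i+1}u_i-qu_i=u_{i+1}u_iu_{i+1}-qu_{i+1}.
\end{equation}
The elements $h_i=u_i+q$ are the usual Hecke generators: they satisfy
the braid relations and $(h_i-q)(h_i+1)=0$.

Our \emph{letters} are the integers and two more symbols, ordered by
$\bullet<\Z<\circ$. A \emph{word} is a sequence of letters
$w=(w_i)_{i\in\Z}$ with $w_i=\bullet$ for $i\ll0$ and $w_i=\circ$ for
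$i\gg0$. Let $ws_i$ be $w$ with $w_i$ and $w_{i+1}$ interchanged. The
algebra $\cH$ acts on linear combinations of words, from the right, by
\begin{equation}\label{E:act}
wu_i=\begin{cases}
0&\text{if }w_i=w_{i+1},\\
ws_i-qw&\text{if }w_i<w_{i+1},\\
q\,ws_i-w&\text{if }w_i>w_{i+1}.
\end{cases}
\end{equation}
This is a direct sum of the standard permutation modules. Write
$\me vXw$ for the coefficient of $w$ in $vX$, and set
\begin{gather*}
A(x)=\cdots(1+xu_{-1})(1+xu_0)(1+xu_1)\cdots,\\
G^q_{w/v}=\me v{A(x_1)A(x_2)\cdots}w .
\end{gather*}

We identify $\pi\in S_n$ with the word that has the letter $j$ in
position $\pi(j)$ for $1\le j\le n$, bullets in positions $\le0$, and
circles in positions $>n$. The word of the identity is called $e$. We
identify a partition $\la$ with the word that has bullets in the
positions $\la_r-r+1$, $r\ge1$, and circles elsewhere. Define
\[
G^q_\pi=G^q_{\pi/e},\qquad G^q_\la=G^q_{\la/\emp}.
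\]
These are symmetric power series, equal to $G_\pi$ and $G_\la$ when
$q=0$. For $q\ne0$ the first one also depends on $n$.

A tableau is \emph{increasing} if its rows and columns are strictly
increasing. Its \emph{column word} lists the columns from left to
right, each read upwards. A \emph{barred increasing tableau} is an
increasing tableau $T$ with bars on some of its entries, and $b(T)$ is
the number of bars. We let $T$ act on a word, one entry at a time, in
the order of the column word. An entry $i$ puts the letters in
positions $i$ and $i+1$ in decreasing order, and an entry $\bar\imath$
puts them in increasing order. We say that $T$ \emph{carries $v$ to
$w$} if this process turns $v$ into $w$ and never meets two equal
letters.

\begin{thm}\label{T:main}
For every $\pi\in S_n$ we have
$G^q_\pi=\sum_\la c_{\pi,\la}(q)\,G^q_\la$, where
\[
c_{\pi,\la}(q)=(-1)^{|\la|-\ell(\pi)}\sum_T q^{b(T)}
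\]
and $T$ runs over the barred increasing tableaux of shape $\la$, with
positive entries, that carry $e$ to $\pi$. Only partitions contained
in the $n\times n$ square occur.
\end{thm}

A tableau without bars carries $e$ to $\pi$ exactly when its column
word is a Hecke word for $\pi^{-1}$. The case $q=0$ is therefore
\cite[Theorem~1]{BKSTY}.

\begin{example}
For $\pi=s_1\in S_2$ the tableaux are
\[
\begin{matrix}1\end{matrix}\qquad\qquad
\begin{matrix}1&\bar2\end{matrix}\qquad\qquad
\begin{matrix}1\\\bar2\end{matrix}\qquad\qquad
\begin{matrix}1&\bar2\\\bar2\end{matrix}
\]
and so $G^q_{s_1}=G^q_1-qG^q_2-qG^q_{11}+q^2G^q_{21}$.
\end{example}

The rule lifts to an identity of operators. If $T$ has column word
$i_1\cdots i_p$, put $u_T=u_{i_1}\cdots u_{i_p}$. Let
$J_{\la/\mu}=\sum_Tu_T$, summed over all increasing tableaux of shape
$\la/\mu$ with entries in $\Z$. Call a right $\cH$-module \emph{local}
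if each of its vectors is killed by all but finitely many $u_i$. On
any such vector, only finitely many terms of $J_{\la/\mu}$ act
nontrivially.

\begin{thm}\label{T:op}
For every partition $\mu$, and on every local $\cH$-module,
\[
G^q_\mu\cdot A(x_1)A(x_2)\cdots=\sum_{\la\supset\mu}G^q_\la\,J_{\la/\mu}.
\]
\end{thm}

The $J_\la$ thus play the role in $\cH$ of the noncommutative Schur
functions of Fomin and Greene \cite{FG}.

\subsection{Double polynomials and classical types}

Put
\[
x\oplus y=\frac{x+y-(1+q)xy}{1-qxy},\qquad
x\ominus y=\frac{x-y}{1-(1+q)y+qxy}.
\]
In Section~\ref{S:groth} we define double versions of $G^q_\pi$ and
$G^q_\la$, which involve equivariant parameters $a_i$. In
Section~\ref{S:double} we define them in types B, C, and D, where
$\pi$ is a signed permutation and $\la$ is a strict partition. Order
the integers by $1\prec2\prec\cdots\prec-2\prec-1\prec0$. Let $\cP$ be
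the semiring of polynomials, with nonnegative integer coefficients, in
$q$ and the following elements:
\begin{itemize}
\item in type A, $-(a_i\ominus a_j)$ for $i\prec j$;
\item in types B, C, and D, $-(a_i\ominus a_j)$ for $0<i<j$, and
$-(a_i\oplus a_j)$ and $-a_i$ for $i,j>0$;
\item in type C, also $(1+q-q(a_i\oplus a_i))^{-1}$.
\end{itemize}

\begin{thm}\label{T:double}
In each classical type the double series have a unique, possibly
infinite, expansion $G^q_\pi=\sum_\la c_{\pi,\la}(q;a)\,G^q_\la$. Each
coefficient is given by a finite cancellation-free rule, stated in
Proposition~\ref{P:A} for type A and in Proposition~\ref{P:BCD} for
the other types. In particular,
\[
(-1)^{|\la|-\ell(\pi)}c_{\pi,\la}(q;a)\in\cP,\qquad
(-1)^{|\la|-\ell(\pi)}c_{\pi,\la}(q;0)\in\N[q].
\]
\end{thm}

\subsection{Earlier work and insertion operators}

At $q=0$ the theorem of \cite{BKSTY} has been developed in several
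directions. Shimozono and Yu \cite{SY} refined it to an expansion in
Lascoux polynomials, which we do not consider here. Lam, Lee, and
Shimozono \cite{LLS1,LLS2} introduced the double coefficients in type
A, and Anderson \cite{An} proved their positivity for the order
$\prec$ by geometric methods. Combinatorial formulas were found by
Gregory, Hamaker, and Yu \cite{GHY} for vexillary permutations, and by
Chou and Yu \cite{CY} for all permutations in cohomology. In types B,
C, and D with $q=a=0$, Marberg \cite{Ma} proved positivity by a
transition recursion. Arroyo, Hamaker, Hawkes, and Pan \cite{AHHP}
conjectured a tableau rule in type C. Our rule for those coefficients
is of a different form.

For general $q$, partition functions like ours represent
Chern--Schwartz--MacPherson and motivic classes of Schubert cells
\cite{KZ2,KZ4,SXZ}. Stable classes of this kind were proposed as
substitutes for Schur functions by Feh\'er and Rim\'anyi \cite{FR}. We
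will not use any geometry. The closest earlier results for general $q$
are the puzzle rules of Knutson and Zinn-Justin \cite{KZ2,KZ3} for
products of motivic Segre classes. They rest on the same degeneration
of the $R$-matrix, and in type A some of our coefficients can probably
be extracted from them. To our knowledge,
Theorems~\ref{T:main}--\ref{T:double} have not appeared before.

Our main tool is an operator $W_j$ that inserts the letter $j$ into a
word and commutes with $A(x)$. It is a $q$-analogue of one row of a
bumpless pipe dream. Its use is modeled on the half-plane
decomposition of \cite{LLS1} and on Weigandt's bijection \cite{We}
between Hecke bumpless pipe dreams and tableaux. For the double
coefficients we reverse the order of the rows on one side of the
diagonal, an idea taken from \cite{GHY,CY}. The proofs are algebraic,
and we do not obtain a bijection extending Hecke insertion. Nor does
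the method cover the periodic functions of \cite{SXZ}, whose expansion
includes the problem of multiplying a Schubert polynomial by a Schur
polynomial.

\subsection{Outline of the paper}

Section~\ref{S:groth} collects the Yang--Baxter relations and the
basic properties of the series $G^q$. In Section~\ref{S:ins} we
construct the insertion operators, prove Theorems~\ref{T:main}
and~\ref{T:op}, and deduce a product rule. Section~\ref{S:double}
contains the rules for the double coefficients and the proof of
Theorem~\ref{T:double}.

\section{Grothendieck polynomials}\label{S:groth}

We work with power series over $\Q(q)$. \emph{Degree} means total
degree in the variables other than $q$. Infinite sums of words are
allowed if they are finite modulo each degree. Formula \eqref{E:act}
also defines an action on finite words, and we write $u$ for the
operator on two specified adjacent letters.

\subsection{The Yang--Baxter equation}\label{S:YB}

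Let $z(t)=(1-t)/(1-qt)$, so that $z(x\oplus y)=z(x)z(y)$ and
$z(x\ominus y)=z(x)/z(y)$. Write $\bar t=0\ominus t$. By
\eqref{E:rel} we have $(1+tu)(1+\bar tu)=1$, and
\begin{multline*}
(1+xu_1)(1+tu_2)(1+yu_1)-(1+yu_2)(1+tu_1)(1+xu_2)\\
=(1-qxy)\bigl((x\oplus y)-t\bigr)(u_1-u_2).
\end{multline*}
Define $\sR_i(z)=1-q+(1-z)h_i$ and $\sigma(t)=q/(1+q-qt)$. With
$\doteq$ denoting equality up to a nonzero scalar, we have
\begin{equation}\label{E:norm}
\sR_i(z(t))\doteq1+tu_i,\quad
\sR_i\Bigl(\frac1{qz(t)}\Bigr)\doteq u_i+qt,\quad
\sR_i\Bigl(\frac1{q^2z(t)}\Bigr)\doteq u_i+\sigma(t).
\end{equation}
The computation above gives the familiar equation
\[
\sR_1(y)\sR_2(yz)\sR_1(z)=\sR_2(z)\sR_1(yz)\sR_2(y).
\]

We use it in the following standard form. Regard the positions of a
finite word as strands with parameters $\zeta_1,\zeta_2,\dots$. To
\emph{cross} the strands in positions $i$ and $i+1$, apply
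$\sR_i(\zeta_i/\zeta_{i+1})$ and interchange the two parameters. By
Matsumoto's theorem, the product of the crossings along a reduced word
depends only on the resulting permutation. We always normalize
crossings as in \eqref{E:norm}. This is harmless, since the same
arguments occur along every reduced word.

\subsection{Row operators and double polynomials}

Let $I\subset\Z$ be a finite interval, whose elements we call
\emph{columns}. Column $c$ is a strand with parameter $z(a_c)$. Place
one more strand, called a \emph{line}, to the left of the columns and
give it a letter $j$. Let it cross all the columns, keep the terms in
which it ends with the letter $k$, and erase that letter. This defines
an operator on words indexed by $I$, and we say that the line
\emph{enters with $j$ and leaves with $k$}. At each column the line
either meets an equal letter, keeps its letter, or \emph{exchanges} it
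for the different letter of the column.

Let $\bA(x)$ be the operator of a line with parameter $z(x)$ that
enters with $\bullet$ and leaves with $\circ$. Its crossings are
$1+(x\ominus a_c)u$. As $I$ grows, $\bA(x)$ converges to the
invertible operator
\[
\sA(x)=\theta\,\cdots\bigl(1+(x\ominus a_0)u_0\bigr)
\bigl(1+(x\ominus a_1)u_1\bigr)\cdots,
\]
where $\theta$ shifts words one step to the right. Indeed, each $u_c$
has a coefficient of positive degree, and it can extend the
nonconstant part of a word by at most one position. Define the
\emph{double} series
\begin{equation}\label{E:double}
G^q_{w/v}=\me v{\textstyle\prod_{i\ge1}\sA(y_i)^{-1}\sA(x_i)}w .
\end{equation}
For $y=a=0$ these are the series of the introduction, because then
$\sA(x)=\theta A(x)$. Here we allow $\pi$ to permute any interval
$\{1-m,\dots,n\}$ with $m,n\ge0$. Its word then has bullets in the
positions $\le-m$.

\begin{lemma}\label{L:basic}
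\textup{(a)} The operators $\sA(x)$ commute with each other.

\textup{(b)} For $q=0$ and $y=a=0$ we have $G^q_\pi=G_\pi$ and
$G^q_\la=G_\la$.

\textup{(c)} An expansion $G^q_\pi=\sum_\la c_\la G^q_\la$ with
$c_\la\in\Q(q)[[a]]$ is unique, and its coefficients lie in
$\Q[q][[a]]$.
\end{lemma}

\begin{proof}
(a) Two lines may cross each other before or after they cross the
columns. Their crossing $1+tu$ fixes $\bullet\bullet$ and does not
change the coefficient of $\circ\circ$. So the $\bA(x)$ commute for
every $I$.

(b) If $q=0$, then $\me e{u_{i_1}\cdots u_{i_p}}\pi$ is
$(-1)^{p-\ell(\pi)}$ when $i_1\cdots i_p$ is a Hecke word for
$\pi^{-1}$, and is zero otherwise. Reversing the Hecke words and using
(a), we get Fomin and Kirillov's formula for $G_\pi$, as recalled in
\cite[\S2]{BKSTY}. The same argument applies to the word $\la$ and the
Grassmannian permutation of $\la$, up to a shift of the indices.

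(c) The operator in \eqref{E:double} is a product of factors $1+tu_c$.
Each $t$ has coefficients in $\Z[q]$, no constant term, and a linear
term independent of $q$. It takes at least $|\la|$ operators $u_c$ to
pass from $\emp$ to $\la$, and with exactly $|\la|$ of them every step
has coefficient $1$. Hence $G^q_\la$ starts in degree $|\la|$, with a
term independent of $q$. By (b), this term becomes the Schur function
$s_\la(x)$ at $y=a=0$. These lowest terms are therefore linearly
independent over $\Q[a]$, and both claims follow by comparing
homogeneous components in order of increasing degree.
\end{proof}

For $q=0$ the $\sA(x_i)$ are the rows of the pipe dream formula for
double Grothendieck polynomials, and taking $y_i=a_{1-i}$ in
\eqref{E:double} gives the double $K$-Stanley functions of
\cite[\S8]{LLS2}. We will not need this identification.

\section{Insertion operators and the proof of
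Theorem~\ref{T:main}}\label{S:ins}

\subsection{Insertion operators}

Fix a letter $j\ne\bullet$. Let $\bW$ be the operator of a line with
parameter $z(b)/q$ that enters with $j$ and leaves with $\bullet$. Its
crossing with column $c$ is $u+qt$, where $t=a_c\ominus b$. Equal
letters thus have weight $qt$. The other weights are:
\[
\begin{array}{l|cc}
&\text{keep}&\text{exchange}\\\hline
\text{the line has the smaller letter}&1&-q(1-t)\\
\text{the line has the larger letter}&q&-(1-qt)
\end{array}
\]
For infinite words $v$ and $w$, define the \emph{insertion operator}
by
\[
\me v{W_j(b)}w=-q^{-k}\me{v|_I}{\bW}{w|_I},
\]
where $k$ is the number of bullets in $w|_I$. This is independent of
$I$ once $I$ is large. An additional bullet column on the left
contributes $q$, and an additional circle column on the right
contributes $1$.

Modulo any degree, $vW_j(b)$ is a finite sum, computed by every large
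$I$. To see this, suppose that $v_c=\bullet$ for $c\le p$ and
$v_c=\circ$ for $c\ge p'$. A line that takes a bullet at a column
$c\le p$ then meets $p-c$ equal letters, so the term has degree at
least $p-c$. From column $p'$ on there are no bullets to take, so the
line must already hold one and must keep it.

Call a word \emph{flush at $p$} if its bullets occupy exactly the
positions $\le p$.

\begin{lemma}\label{L:vac}
If $v$ is flush at $p$, then $vW_j(a_p)$ is the word obtained from $v$
by writing $j$ in position $p$.
\end{lemma}

\begin{proof}
The line must take a bullet at some column $c\le p$. If $c<p$, it
meets an equal letter at column $p$, with weight
$q(a_p\ominus a_p)=0$. So $c=p$, and the line keeps the bullet from
then on. The total weight is $-q^k$.
\end{proof}

\begin{lemma}\label{L:comm}
The operators $W_j(b)$ and $\sA(x)$ commute.
\end{lemma}

\begin{proof}
Fix words $v,w$ and work modulo degree $d$. Choose $I$ large enough to
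compute both products applied to $v$, and so that $v|_I$ begins with
$d$ bullets and $w|_I$ ends with $d$ circles. We drop $I$ from the
notation. Place the lines of $\bW$ and $\bA=\bA(x)$, in this order, to
the left of the columns. Let both cross the columns, and let them
cross each other by $u+q(x\ominus b)$, either first or last. We
compute the coefficient of $(w,\circ,\bullet)$ in the image of
$(j,\bullet,v)$ in these two ways.

If the lines cross first, the result of that crossing is
$q(\bullet,j,v)$ plus a multiple of $(j,\bullet,v)$. The first term
contributes $q\me v{\bW\bA}w$. In the second term the line of $\bW$
goes first and holds a bullet. It meets $d$ equal letters, so this
term vanishes modulo degree $d$.

If the lines cross last, the word before that crossing is
$(w,\bullet,\circ)$ or $(w,\circ,\bullet)$. The first possibility
contributes $\me v{\bA\bW}w$. In the second, the line of $\bW$ goes
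last and leaves with a circle. Since $w$ ends with $d$ circles, the
line met equal letters in the last $d$ columns, and this term also
vanishes.

Hence $\me v{\bA\bW}w\equiv q\me v{\bW\bA}w$. The operator $\bA$ adds
one bullet, so the factor $q$ cancels against the normalization of
$W_j(b)$.
\end{proof}

\subsection{Horizontal strips}

For the rest of this section we set $y=a=0$ and write $W_j=W_j(0)$. By
Lemma~\ref{L:comm}, $W_j$ commutes with $\theta=\sA(0)$ and with
$A(x)$.

If $v$ is flush at $p$, let $(\la,v)$ be the word that has bullets in
the positions $p+\la_r-r+1$ and the other letters of $v$ in their
original order. The letter $v_{p+c}$ then lies in position
$p+c-\la'_c$, where $\la'$ is the conjugate partition. Every word
arises exactly once in this way. We extend the notation linearly in
$v$.

\begin{lemma}\label{L:strip}
Let $v$ be flush at $p$, and let $v'$ be obtained by writing $j$ in
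position $p$. Then
\[
(\la,v)W_j=\sum_\mu\bigl(\mu,\ v'u_{p+c_1-1}\cdots u_{p+c_k-1}\bigr),
\]
where $\la/\mu$ runs over horizontal strips and $c_1<\dots<c_k$ are
the columns of $\la/\mu$.
\end{lemma}

\begin{proof}
Equal letters now have weight zero, so the line never arrives at a
bullet while holding one. Let $S$ be the finite set of $c\ge1$ such
that the line does not hold a bullet when it arrives at position
$p+c-\la'_c$. Then $S$ determines the whole motion of the bullets. If
exactly one of the two letters at a crossing is a bullet, the line may
continue with either of them. If neither is a bullet, it continues
without one. So the only condition on $S$ is that $c\in S$ and
$\la'_c=\la'_{c+1}$ imply $c+1\in S$. This says that $S$ is the set of
columns of a horizontal strip $\la/\mu$.

Counting letters shows that the $c$th letter of the output that is not
a bullet lies in position $p+c-\la'_c$ if $c\in S$, and one step
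further left if $c\notin S$. In both cases this position is
$(p-1)+c-\mu'_c$. The output therefore has the form $(\mu,w)$, with
$w$ flush at $p-1$.

A crossing that involves a bullet contributes $q$ if it leaves the
bullet in the column, and it contributes a sign if it is an exchange.
The number of these exchanges is odd. So these crossings together
cancel the normalizing factor of $W_j$, and they do not change the
order of the other letters. The remaining crossings correspond to the
elements $c\in S$. They apply $u$ to the $c$th and $(c+1)$st of the
letters that are not bullets, counting the inserted letter. On $v'$
this is the operator $u_{p+c-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

We prove a more general statement, in which letters may be repeated
and bullets may move.

\begin{prop}\label{P:tab}
If $v$ and $w$ are flush at $0$, then
\[
G^q_{(\mu,w)/v}=\sum_{\la\supset\mu}G^q_\la\sum_T\me v{u_T}w ,
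\]
where $T$ runs over the increasing tableaux of shape $\la/\mu$ whose
entries in column $c$ are at least $c$, for every $c$.
\end{prop}

\begin{proof}
Choose $n$ with $v_i=\circ$ for $i>n$, and put
$\Phi=\theta^nW_{v_n}\cdots W_{v_1}$. Lemma~\ref{L:vac} gives
$v=\emp\Phi$. By Lemma~\ref{L:comm},
\[
vA(x_1)A(x_2)\cdots=\emp A(x_1)A(x_2)\cdots\Phi
=\sum_\la G^q_\la\cdot\la\Phi .
\]
Apply Lemma~\ref{L:strip} to $\la\Phi$ for $p=n,\dots,1$, and write
$p$ in the strip removed at step $p$. The chains of strips from $\la$
to $\mu$ become the semistandard tableaux $U$ of shape $\la/\mu$ with
entries in $\{1,\dots,n\}$. The box $(r,c)$ contributes $u_{T(r,c)}$,
where
\[
T(r,c)=U(r,c)+c-1 .
\]
The boxes act in order of decreasing $U$, and from left to right when
their entries in $U$ agree. Step $p$ only affects positions $\ge p$,
so all the letters of $v$ may be written before any box acts.

If we allow entries of $U$ larger than $n$, then the first operator in
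each new term has index larger than $n$ and kills $v$. We may
therefore drop the upper bound. Then $U\mapsto T$ is a bijection onto
the tableaux in the statement.

It remains to compare our order of the boxes with the column word. The
two orders agree within each column. If they disagree on boxes $(r,c)$
and $(r',c')$ with $c<c'$, then $U(r',c')>U(r,c)$. This gives
$T(r',c')\ge T(r,c)+2$, so the two operators commute. The product is
therefore $u_T$.
\end{proof}

Now take $v=e$, $w=\pi$, and $\mu=\emp$. The condition on the columns
of $T$ then just says that its entries are positive. By \eqref{E:act},
the operator $u_i$ puts two different letters in decreasing order with
coefficient $\pm1$, and in increasing order with coefficient $\pm q$.
The sign is negative exactly when the word is unchanged. The number of
steps that change the word is congruent to $\ell(\pi)$ modulo $2$.
This gives the formula for $c_{\pi,\la}(q)$.

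A tableau that contributes comes from a tableau $U$ with entries at
most $n$, so it has at most $n$ rows. The last entry of its column
word is at least $\la_1$. That entry is also at most $n$, since the
word $\pi$ has only circles after position $n$. This proves
Theorem~\ref{T:main}.

\subsection{Proof of Theorem~\ref{T:op}}

We first compare the entries of both sides between words $v$ and $w$,
modulo degree $d$. Let $k$ be an integer smaller than all the integer
letters of $v$ and $w$. For large $r$, form $v'$ and $w'$ by changing
each bullet in a position $>-r$ to $k$. These words are flush at $-r$.

A product of fewer than $d$ generators that does not kill $v'$ splits
into two commuting products. One acts near position $-r$, where $k$
plays the role of $\circ$. The other acts near the nonconstant part of
$v$, where $k$ plays the role of $\bullet$. Hence
\[
G^q_{(\mu,w')/v'}\equiv G^q_\mu\,G^q_{w/v}.
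\]
Proposition~\ref{P:tab}, shifted by $r$, expresses the left side as
$\sum_\la G^q_\la\sum_T\me v{u_T}w$, where the entries of $T$ in
column $c$ are at least $c-r$. Only partitions with $|\la|<d$ matter.
For these, and for large $r$, every nonzero term of
$\me v{J_{\la/\mu}}w$ satisfies the bound. So the identity holds on
words.

Now let $\xi$ be a vector of a local module, killed by $u_i$ for
$|i|>n$. Let $v$ have distinct increasing integers in positions
$1-n,\dots,n$, bullets to their left, and circles to their right. The
module $v\cH$ is the quotient of $\cH$ by the right ideal generated by
the $u_i$ with $|i|>n$. Hence $v\mapsto\xi$ extends to a homomorphism,
and the identity holds on $\xi$. This proves Theorem~\ref{T:op}.

\subsection{Products}

By Theorem~\ref{T:op} with $\mu=\emp$ and Lemma~\ref{L:basic}, the
operators $J_\la$ commute with each other. Taking the entry between
$\emp$ and $\nu$ in Theorem~\ref{T:op} gives a tableau counterpart of
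the Grassmannian puzzle rule of \cite{KZ2}.

\begin{cor}
The coefficient of $G^q_\la$ in $G^q_\mu G^q_\nu$ is
$(-1)^{|\la|-|\mu|-|\nu|}\sum_Tq^{b(T)}$, summed over the barred
increasing tableaux of shape $\la/\mu$, with entries in $\Z$, that
carry $\emp$ to $\nu$.
\end{cor}

\section{Double coefficients}\label{S:double}

\subsection{Crossing a pair of strands}

Let $\ell(v)$ be the number of inversions of a finite word $v$. Call
an operator $X$ \emph{coherent of sign $\epsilon$} if
\[
\epsilon(-1)^{\ell(w)-\ell(v)}\me vXw\in\cP
\quad\text{for all }v,w.
\]
A product of coherent operators is coherent, and no cancellation
occurs when its entries are multiplied out. Each $u_i$ is coherent of
sign $-1$.

On words of length three, consider
\[
C=u_1u_2u_1-qu_1=u_2u_1u_2-qu_2=\sum_{\rho\in S_3}(-q)^{3-\ell(\rho)}h_\rho ,
\]
where the $h_\rho$ form the standard basis. This operator kills words
with a repeated letter. For two arrangements $v,w$ of three different
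letters we have $\me vCw=(-1)^{\ell(v)}(-q)^{3-\ell(w)}$. For $i=1,2$,
let $C_i$ agree with $-C$ on words with $v_i>v_{i+1}$ and vanish on
all other words. Then $C_i$ is coherent of sign $+1$, and
\eqref{E:act} gives $u_iC_i=C$. Define
\[
E(t)=u_1+tC_2,\qquad E^*(t)=u_2+tC_1,\qquad F(t)=C_2+qtu_1 .
\]
If $-t\in\cP$, then $u+qt$, $E(t)$, $E^*(t)$, and $F(t)$ are coherent.

Up to sign, these operators are sums of simple weighted moves. The
operator $u$ sorts two different letters decreasingly with weight $1$,
or increasingly with weight $q$. The operator $C_i$ applies to three
different letters with a descent at $i$, and rearranges them into any
word $w$ with weight $q^{3-\ell(w)}$. A factor $t$ contributes the
weight $-t$.

\begin{lemma}\label{L:fuse}
On the image of $u_2$ we have
\[
(u_1+q\bar t)(1+tu_2)=E(t),\qquad (u_1+\sigma(t))(u_2+qt)=F(t),
\]
and both operators map this image into the image of $u_1$. The same
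holds with the indices $1$ and $2$ interchanged and $E^*$ in place of
$E$ in the first identity.
\end{lemma}

\begin{proof}
Use \eqref{E:rel}, together with $\bar t(1-(1+q)t)=-t$ and
$\sigma(t)(1+q-qt)=q$, to get
\begin{align*}
u_2(u_1+q\bar t)(1+tu_2)&=u_2u_1+tC=u_2E(t),\\
u_2(u_1+\sigma(t))(u_2+qt)&=C+qtu_2u_1=u_2F(t).
\end{align*}
Since $C=(u_1u_2-q)u_1$, both middle expressions end with a factor
$u_1$.
\end{proof}

\subsection{Type A}

The \emph{mirror symmetry} reverses positions by $c\mapsto1-c$,
replaces each integer letter $j$ by $1-j$, interchanges $\bullet$ and
$\circ$, and substitutes $\bar a_{1-c}$ for $a_c$. We denote it by a
star. It takes $u_i$ to $u_{-i}$. Since $(1+tu)^{-1}=1+\bar tu$, it
takes $\sA(x)$ to $\sA(\bar x)^{-1}$. It preserves $\cP$, because
$i\mapsto1-i$ reverses the order $\prec$.

Let $\pi$ permute $\{1-m,\dots,n\}$. Take $I=\{1-N,\dots,N\}$ with
$N\ge m,n,\la_1,\la'_1$, and restrict all words to $I$. Define an
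operator $\Omega_m$ as follows. Place lines $1-m,\dots,0$, in this
order, to the left of the columns, and give line $j$ the letter $j$.
\begin{enumerate}
\item For $j=0,-1,\dots,1-m$, move line $j$ to the right across the
columns $c\le j$, applying $u+q(a_c\ominus a_j)$. Column $j$ and line
$j$ are now adjacent, and we call them \emph{pair $j$}.
\item For $j=1-m,\dots,0$, move line $j$ across the pairs
$c=j+1,\dots,0$, applying $E(a_j\ominus a_c)$. Then move it across the
columns $c>0$, applying $u+q(a_c\ominus a_j)$.
\item Keep the terms in which every line holds a bullet, and erase the
lines.
\end{enumerate}
Set $\Omega=\Omega_m\Omega_n^*$.

\begin{prop}\label{P:A}
In type A we have
$c_{\pi,\la}(q;a)=\me\la\Omega\pi/\me\emp\Omega e$, and the
denominator is $\pm$ a power of $q$.
\end{prop}

\begin{proof}
Put $\Phi_m=W_0(a_0)W_{-1}(a_{-1})\cdots W_{1-m}(a_{1-m})$ and
$\Phi=\Phi_m\Phi_n^*$. The lines of $\Phi_n^*$ enter from the right
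with the letters $1,\dots,n$ and leave on the left with circles.
Lemmas~\ref{L:vac} and~\ref{L:comm} and their mirror images show that
$e=\emp\Phi$ and that $\Phi$ commutes with every $\sA(x)$. As in the
proof of Proposition~\ref{P:tab}, the expansion exists and
\[
c_{\pi,\la}(q;a)=\me\la\Phi\pi .
\]

No exchange outside $I$ contributes to this entry. Suppose that the
rightmost column with an exchange lies to the right of $I$. It starts
and ends with a circle. The lines that move left arrive there with
integers, and the lines that move right depart with bullets. The
column thus never holds a bullet, so it can only make exchanges with
lines that move left. It then ends with an integer, a contradiction.
The same reasoning, with bullets and circles interchanged, applies on
the left. So $\Phi$ may be computed on $I$, up to a normalizing factor
$\pm q^K$ that is independent of $\pi$ and $\la$.

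Before normalization, $\Phi_m$ is obtained by moving $m$ lines with
parameters $z(a_j)/q$ across the columns. Follow this by crossings
$1+(a_j\ominus a_c)u$, for $j<c$, that reverse the order of the lines.
These do not change the coefficient of a word in which all lines hold
bullets. Now every line has crossed every other strand exactly once.

Steps (1) and (2) describe another reduced word for the same
permutation, provided that line $j$ passes pair $c$ by the two
crossings
\[
\bigl(u_1+q(a_c\ominus a_j)\bigr)\bigl(1+(a_j\ominus a_c)u_2\bigr).
\]
The crossing of line $c$ with column $c$ in step (1) is just $u$.
After that step, our vector therefore lies in the image of $u$ acting
on each pair. By Lemma~\ref{L:fuse} this remains true as long as the
pair stays together, and the two crossings may be replaced by
$E(a_j\ominus a_c)$. So $\Phi_m$ may be replaced by $\Omega_m$, and by
symmetry $\Phi_n^*$ may be replaced by $\Omega_n^*$. Finally,
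$\me\emp\Phi e=1$ identifies the normalizing factor.
\end{proof}

\subsection{Types B, C, and D}

A word is now a sequence $(w_1,w_2,\dots)$ ending in circles. Its
letters are nonzero integers, $\circ$, and $\bullet=-\circ$. Let
$ws_0$ be $w$ with its first letter negated. Put $Q=q$ in types B and
C, and $Q=1$ in type D. Define
\[
wh_0=\begin{cases}ws_0&\text{if }w_1>0,\\
Q\,ws_0+(Q-1)w&\text{if }w_1<0,\end{cases}
\qquad u_0=h_0-Q .
\]
Together with $h_1,h_2,\dots$, this gives a sum of permutation modules
for the Hecke algebra of type B with parameters $Q$ and $q$. Let
\[
\sK(z)=(1-z^2)h_0+k(z),\qquad k(z)=1-Q+\kappa z,
\]
where $\kappa=1-q$ in type B and $\kappa=0$ otherwise. This is a known
solution of the reflection equation \cite{Ch,Sk}, and we include the
short verification.

\begin{lemma}\label{L:refl}
$\sR_1(y/z)\sK(y)\sR_1(yz)\sK(z)=\sK(z)\sR_1(yz)\sK(y)\sR_1(y/z)$.
\end{lemma}

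\begin{proof}
The two sides are interchanged by the anti-automorphism that fixes
$h_0$ and $h_1$. This map interchanges $h_0h_1$ and $h_1h_0$, and it
fixes the other six standard basis elements. On the left side, the
coefficient of $h_0h_1$ minus the coefficient of $h_1h_0$ is
\[
(1-q)(1-y^2)(1-z^2)\Bigl(\frac yzk(z)-k(y)+(1-Q)\Bigl(1-\frac yz\Bigr)\Bigr)=0 .
\qedhere
\]
\end{proof}

To \emph{reflect} the first strand, whose parameter is $\zeta$, apply
$\sK(1/\zeta)$ and invert the parameter. By Lemma~\ref{L:refl}, the
principle of Section~\ref{S:YB} extends to reduced words of signed
permutations. We use the following normalizations.
\[
\begin{array}{c|c|c}
\text{type}&K(x)\doteq\sK(z(x))&K'(b)\doteq\sK(1/(qz(b)))\\\hline
\text B&1+xu_0&u_0+qb\\
\text C&1+(x\oplus x)u_0&u_0+\sigma(b\oplus b)\\
\text D&h_0&h_0
\end{array}
\]

The columns are $1,\dots,N$. A line now enters from the right, crosses
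the columns, is reflected, and crosses them again. Let $\bA(x)$ be the
operator of a line with initial parameter $1/z(x)$ that enters and
leaves with a circle. Its limit is
\[
\sA(x)=\cdots\bigl(1+(x\oplus a_1)u_1\bigr)\,K(x)\,
\bigl(1+(x\ominus a_1)u_1\bigr)\cdots .
\]
Define $G^q_{w/v}$ by \eqref{E:double} with $y=0$. In types B and C we
have $\sA(0)=1$.

A signed permutation $\pi$ of $1,\dots,n$ is identified with the word
$(\pi^{-1}(1),\dots,\pi^{-1}(n),\circ,\dots)$. In type D we require an
even number of negative entries. A strict partition $\la$ is
identified with a word of bullets and circles. In types B and C its
bullets are in the positions $\la_r$. In type D they are in the
positions $\la_r+1$, after a zero part is added if needed to make the
number of parts even. As before, put $G^q_\pi=G^q_{\pi/e}$ and
$G^q_\la=G^q_{\la/\emp}$.

For $q=a=0$ this is the definition of the $K$-Stanley functions of
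Kirillov and Naruse \cite{KN}, with $\beta=-1$. The lowest term of
$G^q_\la$ at $a=0$ is the Stanley function of a Grassmannian element.
It equals the Schur function $Q_\la$ in type C and $P_\la$ in types B
and D \cite{BH,FK2}. Hence Lemma~\ref{L:basic}(c) holds with the same
proof. In type D one uses $h_0u_1h_0$ as the additional generator.

For a positive integer $j$, let $\bW$ be the operator of a line with
initial parameter $qz(b)$ that enters with $j$ and leaves with
$\bullet$. Its factors are $u+q(b\ominus a_c)$ on the way in, then
$K'(b)$, and $u+q(b\oplus a_c)$ on the way out. Normalize it by
$-q^{-k}$, where $k$ is the number of bullets and circles in the
output, to get $W_j(b)$.

The argument about the rightmost exchange in Proposition~\ref{P:A}
applies to any product of these operators. It shows that no exchange
takes place beyond the last position where the input or the output is
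not a circle. Each further column contributes $q$ to $\bW$, so
$W_j(b)$ is independent of large $N$. A line that takes a circle far
out meets many equal letters, so $vW_j(b)$ is again finite modulo each
degree.

\begin{lemma}\label{L:BCD}
The operators $\sA(x)$ commute with each other and with $W_j(b)$.
Moreover, $e=\emp\,W_1(a_1)\cdots W_n(a_n)$.
\end{lemma}

\begin{proof}
Place the lines of $\bA=\bA(x)$ and $\bW$, in this order, to the right
of the columns. Let $X$ and $Y$ be the products of the factors of
these lines, each acting on the first $N+1$ positions. Two reduced
words for the signed permutation that negates both lines give
\[
R'\,Y\,R''X=X\,R''\,Y\,R',
\]
where $R'=u_{N+1}+q(b\oplus x)$ and $R''=u_{N+1}+q(b\ominus x)$. Take
the entry between $(v,\circ,j)$ and $(w,\circ,\bullet)$, where $v$ and
$w$ end with $d$ circles, and work modulo degree $d$.

On the left side, the line of $\bW$ cannot enter with a circle, since
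it would meet $d$ equal letters. So $R'$ interchanges $\circ$ and $j$,
with weight $q$. The factor $R''$ must put a bullet in the last
position. So the line of $\bW$ leaves with a bullet, and $R''$
contributes $1$. The left side is thus $q\me v{\bW\bA}w$.

On the right side, the line of $\bW$ cannot leave with a circle. So
$R'$ interchanges $\bullet$ and $\circ$, with weight $1$. Then $R''$
must have put a circle in the last position. So the line of $\bA$
leaves with a circle, and $R''$ contributes $q$. The right side is
thus $q\me v{\bA\bW}w$. Since $\bA$ preserves the total number of
bullets and circles, $\sA(x)$ commutes with $W_j(b)$.

The same relation holds for the lines of $\bA(x)$ and $\bA(x')$, with
$R'$ and $R''$ of the form $1+tu_{N+1}$. Modulo degree $d$ and for
large $N$, these factors only meet two circles. So $\sA(x)$ and
$\sA(x')$ commute.

Finally, apply $W_j(a_j)$ to $(1,\dots,j-1,\circ,\dots)$. The line can
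only obtain a bullet by reflecting a circle. As in Lemma~\ref{L:vac},
it must take that circle at column $j$, and it can make no other
exchange. The weight is $-q^{N-j}$, so the normalized result is
$(1,\dots,j,\circ,\dots)$.
\end{proof}

Take $N\ge n$ with $N>\la_1$, and define $\Omega$ as follows. Place
lines $1,\dots,n$, in this order, to the right of the columns, and
give line $j$ the letter $j$.
\begin{enumerate}
\item For $j=1,\dots,n$, move line $j$ to the left across the columns
$c\ge j$, applying $u+q(a_j\ominus a_c)$. Line $j$ and column $j$ now
form pair $j$.
\item For $j=n,\dots,1$, do the following. Move line $j$ to the left
across the pairs $c<j$, applying $E^*(a_c\ominus a_j)$, and then apply
$K'(a_j)$. Move it back across these pairs, applying
$F(a_j\oplus a_c)$. Then move it across the columns $c\ge j$, applying
$u+q(a_j\oplus a_c)$.
\item Keep the terms in which every line holds a bullet, and erase the
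lines.
\end{enumerate}

\begin{prop}\label{P:BCD}
In types B, C, and D we have
$c_{\pi,\la}(q;a)=\me\la\Omega\pi/\me\emp\Omega e$, and the
denominator is $\pm$ a power of $q$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:BCD}, the expansion exists and
\begin{equation}\label{E:cBCD}
c_{\pi,\la}(q;a)=\me\la{W_1(a_1)\cdots W_n(a_n)}\pi .
\end{equation}
This entry can be computed on $N$ columns. Start with all $n$ lines to
the right of the columns. When line $c$ has returned, let it cross the
waiting lines $j>c$ by $u+\sigma(a_j\oplus a_c)$. At the end, reverse
the order of the lines by crossings $1+(a_c\ominus a_j)u$, for $c<j$.

We keep only the terms in which all lines end with bullets, so the
reversal has no effect. The waiting lines hold integers. A returning
line must therefore hold a bullet and keep it while crossing them, and
these crossings have weight $1$. So this product computes
\eqref{E:cBCD} up to the normalizing factor. It has $2Nn+n^2$ factors,
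and its signed permutation negates the last $n$ of the $N+n$
positions. That signed permutation has length $2Nn+n^2$, so the
product follows a reduced word.

Steps (1) and (2) give another word of the same length for the same
signed permutation, if each passage of a pair is written as two
crossings. On the way in and on the way out, these are respectively
\begin{gather*}
\bigl(u_2+q(a_j\ominus a_c)\bigr)\bigl(1+(a_c\ominus a_j)u_1\bigr),\\
\bigl(u_1+\sigma(a_j\oplus a_c)\bigr)\bigl(u_2+q(a_j\oplus a_c)\bigr).
\end{gather*}
Step (1) puts each pair in the image of $u$. By Lemma~\ref{L:fuse},
the two products may be replaced by $E^*(a_c\ominus a_j)$ and
$F(a_j\oplus a_c)$. As before, $c_{e,\emp}=1$ identifies the
normalizing factor.
\end{proof}

\begin{example}
In type B with $n=1$ and $a=0$, the rule gives
\[
G^q_e=G^q_\emp-2qG^q_1+(q+q^2)G^q_2-q^2G^q_{21}.
\]
\end{example}

\subsection{Proof of Theorem~\ref{T:double}}

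Existence and the formulas are Propositions~\ref{P:A} and~\ref{P:BCD},
and uniqueness is Lemma~\ref{L:basic}(c). We must check that the
formulas are free of cancellation.

In types B, C, and D, redefine $\ell(v)$ as the number of inversions
plus the number of pairs $i<i'$ with $-v_i>v_{i'}$. In types B and C,
also add the number of negative letters. The added terms are unchanged
when letters are permuted, so the operators of Section~4.1 remain
coherent. Negating the first letter changes $\ell$ by one in types B
and C, and does not change it in type D. In all types, the words $\la$
and $\pi$ have lengths $|\la|$ and $\ell(\pi)$.

Every parameter $t$ in a factor $u+qt$, $E(t)$, $E^*(t)$, or $F(t)$ of
$\Omega$ satisfies $-t\in\cP$, so these factors are coherent. The
factor $K'(a_j)$ is plainly coherent in types B and D. In type C its
off-diagonal entries are $1$ and $q$. With $t=a_j\oplus a_j$, its
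diagonal entries for a positive and for a negative first letter are
\[
-\frac{q^2(1-t)}{1+q-qt}\qquad\text{and}\qquad-\frac{1-qt}{1+q-qt},
\]
so it is coherent as well. Adding or erasing the lines changes $\ell$
by an amount that depends only on the multiset of letters (in types B,
C, and D, of their absolute values). Hence $\Omega$ is coherent. After
division by $\me\emp\Omega e$, every term of $\me\la\Omega\pi$ is
$(-1)^{|\la|-\ell(\pi)}$ times a monomial in $q^{\pm1}$ and the other
generators of $\cP$.

Suppose that a negative power of $q$ occurs, and take the smallest
one. Its coefficient in the expansion at $q=0$ is a nonempty sum of
monomials in the other generators, evaluated at $q=0$. The
denominators in type C become $1$. The remaining generators that occur
have linear terms that are all positive at a common real point. In
type A, take the $a_i$ increasing along $\prec$, and in the other
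types take $a_1<a_2<\dots<0$. So this coefficient is nonzero, which
contradicts Lemma~\ref{L:basic}(c). This proves the first containment
in the theorem, and also the second one except in type C.

In type C with $a=0$ we use \eqref{E:cBCD} directly. All factors of
$W_j(0)$ are operators $u_i$, except for the middle one in
$u_1K'(0)u_1$. Write $K'(0)=u_0'+\Delta$, where $u_0'$ is the
off-diagonal part of $u_0$. The diagonal operator $\Delta$ has entries
$-q^2/(1+q)$ and $-1/(1+q)$. The operator $u_1$ has rank one on the
two arrangements of two different letters. Taking the trace of
$\Delta u_1$ there gives $u_1\Delta u_1=q^ku_1$, where $k$ is the
number of positive letters among the two. Thus
\[
u_1K'(0)u_1=u_1u_0'u_1+q^ku_1
\]
is coherent, with entries in $\Z[q]$. It follows that
$(-1)^{|\la|-\ell(\pi)}c_{\pi,\la}(q;0)$ lies in $\N[q^{\pm1}]$, and
by Lemma~\ref{L:basic}(c) it lies in $\N[q]$. This proves
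Theorem~\ref{T:double}.

\end{document}
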